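\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textit{#1.}\hspace{0.5em}}

\title{Best low-rank approximations of a large Gaussian tensor}
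\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real tensor of order $k\ge3$ need not have a best approximation of rank $r$. De Silva and Lim showed that, for
$k=3$ and $r=2$, this failure has positive probability in every format. We ask how often it happens for a Gaussian
tensor whose sides grow in proportion to $n$. At every fixed order and rank, a best approximation exists with
probability at least $1-e^{-cn}$. Its $r$ terms are nearly orthogonal and have nearly the same weight, which we
compute. To first order it removes from the squared norm $r$ times what the best rank-one approximation removes.
Greedy deflation attains this value, and no tensor of multilinear rank $r$ does better. So the Eckart--Young theorem
holds asymptotically for Gaussian tensors. For $k=3$ and $r=2$ the probability of failure is $e^{-\Theta(n)}$. The
main tool is a Kac--Rice bound on the orbit of an arbitrary core tensor, in closed form.
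\end{abstract}

\smallskip\noindent\textbf{MSC2020 subject classifications.} Primary 15A69, 60G60; secondary 60B20, 62H25

\section{Introduction}\label{sec:intro}

Let $Y$ be a random tensor of order $k\ge3$ and format $n_1\times\dots\times n_k$, with independent $N(0,1/n)$
entries, where $n_\ell/n\to\gamma_\ell\in(0,\infty)$ as $n\to\infty$. A \emph{best approximation of rank $r$} is a
minimiser of the Euclidean distance $\|Y-X\|$ over the sums $X$ of $r$ real tensors of rank one. It is the least
squares fit of the canonical polyadic model. For a matrix it is the truncated singular value decomposition, and it
can be found one term at a time \citep{eckart}.

\medskip

For a tensor it may not exist, because the set of tensors of rank at most $r$ is not closed. The terms of a
minimising sequence then diverge and nearly cancel \citep{krijnen}. \citet[Theorem~8.4]{desilva} proved that the
tensors of order three with no best approximation of rank two have positive volume, in every format with sides at
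least two. For a Gaussian $2\times2\times2$ tensor the probability of failure is $1-\pi/4$
\citep{desilva,bergqvist}. Over the complex numbers it is zero \citep{qi}. This leaves open whether, over the
reals, failure is the rule or the exception for large tensors. We know of no earlier answer for any $r\ge2$ when all
the sides grow. We answer the question for every fixed $k$ and $r$.

\paragraph{Why the sharp constant, and not the order of magnitude} Call
$\Gamma(X)=\|Y\|^2-\|Y-X\|^2$ the \emph{gain} of $X$. Covering arguments bound the largest gain up to a constant
factor \citep{zhang}. But the degenerate limits of tensors of rank $r$ have gains of the same order. Existence is a
comparison of two constants, and the margin we obtain is narrow. In the format $n\times n\times n$ the best gain at
rank two tends to $16.47$. Our bound for the rotated copies of the standard degenerate tensor is $16.18$
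(Section~\ref{sec:num}).

\paragraph{Contributions} All the results involve one constant $E=E(\gamma_1,\dots,\gamma_k)$, defined
in~\eqref{eq:E}. It is the limit of the spectral norm of $Y$.
\begin{enumerate}
\item \emph{Existence.} With probability at least $1-e^{-cn}$, the tensor $Y$ has a unique best approximation of
rank $r$. Its weights tend to $E$, and its factors are asymptotically orthogonal in every mode
(Theorem~\ref{thm:exist}). The same holds for all near-minimisers, so their terms do not diverge.
\item \emph{An asymptotic Eckart--Young theorem.} The best gain at rank $r$ tends to $rE^2$. So does the best gain
at multilinear rank $(r,\dots,r)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}), and so does the gain of $r$ greedy
rank-one steps (Corollary~\ref{cor:greedy}). The upper bound has an explicit penalty on the singular values of $X$.
This penalty is what excludes the degenerate tensors.
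\item \emph{The size of the failure.} For $k=3$ and $r=2$ the probability of failure is at least $e^{-Kn}$
(Proposition~\ref{prop:fail}). So its exponential order is the right one.
\end{enumerate}

\paragraph{The method} We start from an idea of \citet{azais2026}, which builds on \citet{azais2024}. They regress a
symmetric tensor on the value and the gradient of its profile likelihood at a rank-one point. They split what
remains into independent layers, of which the second is the normalised Hessian. The Kac--Rice formula then carries
statements from a fixed point to the maximiser. They use this to study the power of a test. We replace the rank-one
point by an arbitrary core tensor. The value becomes a tensor of fixed size, and the Hessian becomes a block matrix
whose law depends on the core. One normalisation of this matrix works for all cores, and makes the interactions
between modes cancel (Proposition~\ref{prop:orbit}). For the lower bound we resample the coordinates that the
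regression uses, and show that this changes the law of $Y$ very little.

\paragraph{Related work} Existence is known near a tensor of rank $r$ that is well conditioned \citep{evert}.
\citet{stegeman} studies generic tensors with two slices. An exact Eckart--Young decomposition fails generically
\citep{vannieuwenhoven}. The case $r=1$ of our results is known. It is the ground state of a multi-species spherical
spin glass; the symmetric model is solved by \citet{auffinger} and \citet{subag2017}. For equal sides the upper
bound is due to \citet{dartois} and the lower bound to \citet{bates}. For general sides \citet{subag2023} found the
value~\eqref{eq:E}, assuming that certain free energies converge, and \citet{chenmourrat} proved convergence for all
such models. Our proofs do not use these results. At rank one an upper bound also follows from Gaussian comparison
\citep{stojnic}, through an inequality between distances that fails for general cores. A fixed core defines a
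spherical vector spin glass; see \citet{chen} for variational formulas for such models. We need an explicit bound
instead, with its case of equality. Lemma~\ref{lem:det} is in the line of \citet{benarous}, and uses a factorisation
of \citet{lehner}. Lemma~\ref{lem:second} is a smoothed version of the two-point computation of \citet{subag2017}.

\paragraph{Notation} Throughout, $k\ge3$ and $r\ge1$ are fixed, and
$\mathcal V=\R^{n_1}\otimes\dots\otimes\R^{n_k}$. For a tuple $t$ of unit vectors,
$\psi_t=t_1\otimes\dots\otimes t_k$. The Euclidean norm is $\|\cdot\|$, and the spectral norm is
$\|X\|_\sigma=\max_t\langle X,\psi_t\rangle$. The flattening of $X$ in mode $\ell$ is the matrix $X_{(\ell)}$. Its
singular values are $\sigma_{\ell1}(X)\ge\sigma_{\ell2}(X)\ge\cdots$. We write $A_{[\ell]}X$ for the matrix $A$
applied to $X$ in mode $\ell$. For a symmetric matrix, $\detp A=\det A$ if $A\succeq0$, and $\detp A=0$ otherwise. An
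event holds \emph{with exponentially high probability} if it fails with probability at most $e^{-cn}$ for $n$ large.
The positive constants $c$ and $K$ do not depend on $n$, and may change from line to line.

\section{The model, and why a best approximation may not exist}\label{sec:model}

\subsection{Rank and multilinear rank}

Let $\cR_r$ be the set of the tensors $\sum_{i\le r}a_i\psi_{t^i}$ with $a_i\ge0$. Let $\mathcal T_r$ be the set of
the tensors whose flattenings all have rank at most $r$. It is closed, so
$\cR_r\subseteq\overline{\cR}_r\subseteq\mathcal T_r$. The first inclusion can be strict:
\begin{equation}\label{eq:W}
\lim_{\eps\to0}\ \eps^{-1}\big((e_1+\eps e_2)^{\otimes3}-e_1^{\otimes3}\big)=e_{211}+e_{121}+e_{112},
\qquad e_{ijl}=e_i\otimes e_j\otimes e_l,
\end{equation}
and the limit has rank three. The squared distance to a closed set is differentiable almost everywhere, and the
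nearest point is unique where it is differentiable. So almost surely the gain
$\Gamma(X)=2\langle Y,X\rangle-\|X\|^2$ has a unique maximiser $\hat X$ on $\overline{\cR}_r$. A best approximation
of rank $r$ exists if and only if $\hat X\in\cR_r$.

\subsection{A criterion on the singular values}

The tensor~\eqref{eq:W} has the singular values $\sqrt2$ and $1$ in each mode. The next lemma shows that a
degenerate limit cannot be better balanced. It is an elementary and quantitative form, for diagonal tensors, of the
theorem of \citet{kempf} on closed orbits.

\begin{lemma}[Balanced tensors are not degenerate]\label{lem:balanced}
Let $X\in\overline{\cR}_r$. Assume that $0<\sigma_-\le\sigma_{\ell i}(X)\le\sigma_+$ for all $\ell\le k$ and
$i\le r$, with $q=\sigma_+^2/\sigma_-^2<2$. Then $X\in\cR_r$, and every decomposition
$X=\sum_{i\le r}a_i\psi_{t^i}$ satisfies
\[
\sigma_-^2\le a_i^2\le\frac{\sigma_-^2}{2-q},\qquad \langle t^i_\ell,t^j_\ell\rangle^2\le q-1\quad(i\ne j).
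\]
\end{lemma}

\begin{proof}
Let first $X=\sum_{i\le r}a_i\psi_{t^i}$. Each flattening has rank $r$. So $a_i>0$, the $t^i_\ell$ form a basis of
the column space of $X_{(\ell)}$, and the products $\bigotimes_{m\ne\ell}t^i_m$ form a basis of its row space. Fix
$i$. Let $F_\ell$ be the span of the $t^j_\ell$ with $j\ne i$, and let $d_\ell$ be the distance from $t^i_\ell$ to
$F_\ell$. A unit vector $z$ of the column space orthogonal to $F_\ell$ gives
$a_id_\ell=\|z^\top X_{(\ell)}\|\ge\sigma_-$. Hence
\[
1\ge d_\ell^2\ge y:=\sigma_-^2/a_i^2\qquad\text{for every }\ell.
\]
Let $d$ be the distance from $\bigotimes_{m\ge2}t^i_m$ to the span of the other $r-1$ products. The same argument in
the row space of $X_{(1)}$ gives $a_id\le\sigma_+$, that is $d^2\le qy$. This span lies in
$F_2\otimes\dots\otimes F_k$. As $k\ge3$,
\[
qy\ \ge\ d^2\ \ge\ 1-\prod_{m\ge2}(1-d_m^2)\ \ge\ 1-(1-y)^2 .
\]
So $y\ge2-q$. This bounds $a_i$, and $\langle t^i_\ell,t^j_\ell\rangle^2\le1-d_\ell^2\le q-1$.

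In general $X$ is a limit of tensors of $\cR_r$. Singular values are continuous, so these tensors eventually satisfy
the hypothesis with a slightly larger $q<2$. Their weights are then bounded. Along a subsequence the weights and the
factors converge, and $X\in\cR_r$.
\end{proof}

\subsection{The constant $E$}

For $S\in(1,\infty)^k$ put
\begin{equation}\label{eq:E}
u(S)=1+\sum_\ell\frac1{S_\ell-1},\qquad v(S)=\sum_\ell\gamma_\ell\log S_\ell,\qquad E^2=\inf_S\,u(S)\,v(S),
\end{equation}
with $E>0$. Write $h(\kappa)=\frac12(\kappa^2-1)-\log\kappa$.

\begin{lemma}[The minimiser]\label{lem:E}
The infimum in~\eqref{eq:E} is attained at a point $S^*$, and $E^2>\max_\ell\gamma_\ell$. Put $\beta=1/u(S^*)$,
$w_\ell=\beta/(S^*_\ell-1)$ and $\kappa_\ell=(S^*_\ell)^{-1/2}$. Then
\begin{subequations}
\begin{gather}
\beta+\sum_\ell w_\ell=1,\qquad \kappa_\ell\sqrt{\gamma_\ell}=w_\ell E,\qquad
2\sum_\ell\gamma_\ell h(\kappa_\ell)=\beta^2E^2,\label{eq:ident}\\
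\sum_\ell\frac{\kappa_\ell^2}{1+\kappa_\ell^2}<1.\label{eq:stable}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
A minimising sequence is bounded, as $u\ge1$. If one coordinate tends to $1$, then $u\to\infty$, so $v\to0$ and all
coordinates tend to $1$. The Cauchy--Schwarz inequality then gives $\liminf uv\ge\Sigma^2$, with
$\Sigma=\sum_\ell\sqrt{\gamma_\ell}$. But $S_\ell=1+\eps/\sqrt{\gamma_\ell}$ gives
$uv=\Sigma^2-\eps\Sigma(k/2-1)+O(\eps^2)$, which is below $\Sigma^2$ for $\eps$ small. So the infimum is attained.
We drop the star. For each $\ell$, $E^2\ge\gamma_\ell S_\ell\log S_\ell/(S_\ell-1)>\gamma_\ell$.

The first identity is the definition of $u$. The partial derivatives of $uv$ vanish, so
\begin{equation}\label{eq:crit}
\gamma_\ell\,(S_\ell-1)^2/S_\ell=v/u=\beta^2E^2 .
\end{equation}
This is the second identity. It also gives
$2\sum\gamma_\ell h(\kappa_\ell)=v-\sum\gamma_\ell(S_\ell-1)/S_\ell=v-(u-1)v/u=v/u$, which is the third. Finally
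insert~\eqref{eq:crit} in the definition of $v$, and use $\log S>2(S-1)/(S+1)$:
\[
u=\sum_\ell\frac{S_\ell\log S_\ell}{(S_\ell-1)^2}\ >\ \sum_\ell\Big(\frac1{S_\ell-1}+\frac1{S_\ell+1}\Big)
=u-1+\sum_\ell\frac{\kappa_\ell^2}{1+\kappa_\ell^2}.\qedhere
\]
\end{proof}

\section{The maximum on an orbit and the gain}\label{sec:gain}

\subsection{Layers at a core}

Split $\R^{n_\ell}=\R^r\oplus\R^{n'_\ell}$, with $n'_\ell=n_\ell-r$. A \emph{core} is a tensor $C$ of the subspace
$\mathcal C=(\R^r)^{\otimes k}$ of $\mathcal V$. Let $\cO\subset\mathcal V$ be its orbit under
$O(n_1)\times\dots\times O(n_k)$, and let $\cO_0\subset\mathcal C$ be its orbit under $O(r)^k$. Both are compact
manifolds. The set $\mathcal T_r$ is the union of the orbits $\cO$ of all cores. We study
\[
Z(X)=\langle Y,X\rangle\quad(X\in\cO),\qquad M(C)=\max_{\cO}Z .
\]
Call $C$ \emph{regular} if all the $r\times r$ matrices $\Lambda_\ell=C_{(\ell)}C_{(\ell)}^\top$ are invertible.
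Regular cores are dense in $\mathcal C$.

For $J\subseteq\{1,\dots,k\}$, the \emph{layer} $J$ of $Y$ consists of the entries whose indices exceed $r$ exactly
in the modes of $J$. The layers are independent. Let $g\in\mathcal C$ be the layer $\emptyset$. For $\ell\ne m$, let
$\alpha\in\{1,\dots,r\}^{k-2}$ fix the indices in the other modes. Let $Y^{\ell m}_\alpha$ be the corresponding
$n'_\ell\times n'_m$ slice of the layer $\{\ell,m\}$, and let $C^{\ell m}_\alpha$ be the $r\times r$ slice of $C$.
Note that $\sum_\alpha C^{\ell m}_\alpha(C^{\ell m}_\alpha)^\top=\Lambda_\ell$.

\begin{lemma}[Layers at a core]\label{lem:layers}
Let $C$ be regular.
\begin{itemize}
\item[\rm(i)] The tangent space of $\cO$ at $C$ is the orthogonal sum of the tangent space of $\cO_0$ and of the
horizontal space of the tensors $\sum_\ell(\Delta_\ell)_{[\ell]}C$, with $\Delta_\ell\in\R^{n'_\ell\times r}$. Such
a tensor has the squared norm $\sum_\ell\tr(\Delta_\ell\Lambda_\ell\Delta_\ell^\top)$. With $\mathrm{Gr}_\ell$ the
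Grassmannian of $r$-planes in $\R^{n_\ell}$,
\[
\vol\cO=\vol\cO_0\,\prod_\ell\vol(\mathrm{Gr}_\ell)\,(\det\Lambda_\ell)^{n'_\ell/2}.
\]
\item[\rm(ii)] Given $\nabla Z(C)=0$, the layer $g$ is a centred Gaussian vector of covariance at most
$\mathrm{Id}/n$. The layers with $|J|=2$ keep their law and are independent of $g$.
\item[\rm(iii)] If $\nabla Z(C)=0$, the restriction of $\nabla^2Z(C)$ to the tangent space of $\cO_0$ has norm at
most $K\|g\|$. With $B_\ell$ the symmetric part of $g_{(\ell)}C_{(\ell)}^\top$, the restriction of $-\nabla^2Z(C)$
to the horizontal space is the quadratic form
\begin{equation}\label{eq:hess}
\sum_\ell\tr(\Delta_\ell B_\ell\Delta_\ell^\top)
-\sum_{\ell\ne m}\sum_\alpha\big\langle Y^{\ell m}_\alpha,\ \Delta_\ell C^{\ell m}_\alpha\Delta_m^\top\big\rangle .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A skew matrix of size $n_\ell$ has two diagonal blocks and one off-diagonal block $\Delta_\ell$. The first diagonal
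block moves $C$ within $\cO_0$, and the second one does not move it. The block $\Delta_\ell$ gives the tangent vector
$(\Delta_\ell)_{[\ell]}C$, which lies in the layer $\{\ell\}$. This proves the decomposition and the formula for the
norm. The column spaces of the flattenings define an equivariant map from $\cO$ onto $\prod_\ell\mathrm{Gr}_\ell$,
with fibre $\cO_0$. Its differential sends a horizontal vector to $(\Delta_\ell)_\ell$. The coarea formula gives the
volume.

The gradient is the projection of $Y$ on the tangent space. Conditioning on its vanishing replaces $Y$ by its
projection on the normal space. The tangent space is a sum of subspaces of the layers with $|J|\le1$. This gives
(ii).

At a critical point the Hessian can be computed along any curve. On $\cO_0$ the field is $\langle g,\cdot\rangle$,
and $\cO_0$ does not depend on $n$. This gives the first claim of (iii). For the second, let
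$\Xi_\ell=\bigl(\begin{smallmatrix}0&-\Delta_\ell^\top\\ \Delta_\ell&0\end{smallmatrix}\bigr)$. The second derivative
at $0$ of $s\mapsto(e^{s\Xi_1}\otimes\dots\otimes e^{s\Xi_k})C$ is
$-\sum_\ell(\Delta_\ell^\top\Delta_\ell)_{[\ell]}C+\sum_{\ell\ne m}(\Delta_\ell)_{[\ell]}(\Delta_m)_{[m]}C$. Take the
inner product with $-Y$.
\end{proof}

\subsection{An upper bound on the gain}

Fix a regular core, and positive numbers $\kappa_\ell$ that satisfy~\eqref{eq:stable}. We normalise the Hessian by
the matrices
\[
N_\ell=\kappa_\ell\,(\gamma_\ell\Lambda_\ell)^{-1/2}.
\]
Let $W$ be the symmetric matrix on $\bigoplus_\ell\R^{n'_\ell}\otimes\R^r$ with zero diagonal blocks and
\[
W_{\ell m}=\sum_\alpha Y^{\ell m}_\alpha\otimes\tilde C^{\ell m}_\alpha,\qquad
\tilde C^{\ell m}_\alpha=N_\ell^{1/2}C^{\ell m}_\alpha N_m^{1/2}.
\]
Let $\mathcal B$ be the algebra of the $k$-tuples $b=(b_\ell)$ of $r\times r$ matrices. It acts on the same space by
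$\bigoplus_\ell\mathrm{Id}\otimes b_\ell$. Put
\[
\tau(b)=\sum_\ell\gamma_\ell\tr b_\ell,\qquad
\omega=\sum_{\ell<m}\gamma_\ell\gamma_m\big\langle(N_\ell)_{[\ell]}C,\ (N_m)_{[m]}C\big\rangle .
\]

\begin{lemma}[The determinant]\label{lem:det}
For every $\eps>0$ there is an event that depends only on $W$, of probability at least $1-e^{-cn^2}$ for $n$ large,
on which every symmetric $b\in\mathcal B$ satisfies
\[
\detp(b-W)\ \le\ \exp\Big(n\big[\tau(b)-\tau(1)-\omega+\eps(1+\|b\|_{\rm op})\big]\Big).
\]
\end{lemma}

The proof is in Appendix~\ref{app:det}. The term $\omega$ couples the modes. It cancels in the next proof, so that
the result depends on $C$ only through its singular values.

\begin{proposition}[The maximum on an orbit]\label{prop:orbit}
Let $C$ be regular, let $\beta>0$, and let $\kappa_1,\dots,\kappa_k>0$ satisfy~\eqref{eq:stable}. Then
\[
\limsup_{n\to\infty}\E M(C)\ \le\ \frac\beta2\|C\|^2+\sum_\ell\kappa_\ell\sqrt{\gamma_\ell}\sum_{i\le r}\sigma_{\ell i}(C)
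+\frac r\beta\sum_\ell\gamma_\ell\,h(\kappa_\ell).
\]
\end{proposition}

\begin{proof}
\emph{The Kac--Rice bound.} A maximiser of $Z$ is a critical point with $\nabla^2Z\preceq0$. All points of $\cO$ are
equivalent under the group. The weighted Kac--Rice formula \citep[Chapter~6]{azaiswschebor} therefore gives
\begin{equation}\label{eq:KR}
\E e^{n\beta M(C)}\ \le\ \vol\cO\,\Big(\frac n{2\pi}\Big)^{\frac12\dim\cO}\,
\E\Big[e^{n\beta\langle g,C\rangle}\detp\big(-\nabla^2Z(C)\big)\ \Big|\ \nabla Z(C)=0\Big].
\end{equation}
No condition of non-degeneracy is needed here. Indeed~\eqref{eq:KR} is the area formula for the map $(X,y)\mapsto y$
from the normal bundle of $\cO$ onto $\mathcal V$. Its Jacobian is the absolute determinant of the Hessian of
$\langle y,\cdot\rangle$ at $X$.

The determinant of a positive semidefinite matrix is at most the product of the determinants of its two diagonal
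blocks. By Lemma~\ref{lem:layers}, the block tangent to $\cO_0$ contributes at most $(K\|g\|)^{\dim\cO_0}$. In the
horizontal block put $\Delta_\ell=\tilde\Delta_\ell N_\ell^{1/2}$. In these coordinates the form~\eqref{eq:hess} has
the matrix $b-W$, with $b_\ell=N_\ell^{1/2}B_\ell N_\ell^{1/2}$, and the metric has the blocks
$\mathrm{Id}\otimes N_\ell\Lambda_\ell$. Hence
\[
\detp\big(-\nabla^2Z(C)\big)\ \le\ (K\|g\|)^{\dim\cO_0}\,\detp(b-W)\prod_\ell\det(N_\ell\Lambda_\ell)^{-n'_\ell}.
\]

\emph{The deterministic factors.} The volume of $\mathrm{Gr}_\ell$ is $(2\pi e/n_\ell)^{rn_\ell/2}e^{o(n)}$, being a
constant times the product of the areas of the unit spheres of $\R^{n_\ell},\dots,\R^{n_\ell-r+1}$. Also
$N_\ell\Lambda_\ell=\kappa_\ell\gamma_\ell^{-1/2}\Lambda_\ell^{1/2}$. So the powers of $\det\Lambda_\ell$ cancel, and
\begin{equation}\label{eq:prefactor}
\frac1n\log\Big[\vol\cO\,\Big(\frac n{2\pi}\Big)^{\frac12\dim\cO}\prod_\ell\det(N_\ell\Lambda_\ell)^{-n'_\ell}\Big]
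\ \longrightarrow\ r\sum_\ell\gamma_\ell\Big(\frac12-\log\kappa_\ell\Big).
\end{equation}

\emph{The expectation.} We have $\detp(b-W)\le(K\|g\|+\|W\|_{\rm op})^{\sum_\ell rn'_\ell}$. Both norms have bounded
means and Gaussian tails at the scale $n^{-1/2}$. So the remaining random variable has a second moment at most
$e^{Kn}$. By the Cauchy--Schwarz inequality, the complement of the event of Lemma~\ref{lem:det} contributes at most
$e^{Kn-cn^2/2}$. On this event we use the lemma, with $\|b\|_{\rm op}\le K\|g\|$ and
\[
\beta\langle g,C\rangle+\tau(b)=\langle g,D\rangle,\qquad D=\beta C+\sum_\ell\gamma_\ell(N_\ell)_{[\ell]}C .
\]
The vector $g$ has a fixed dimension and a covariance at most $\mathrm{Id}/n$. Its Gaussian integral gives
\begin{equation}\label{eq:expect}
\E\Big[(K\|g\|)^{\dim\cO_0}e^{n\beta\langle g,C\rangle}\detp(b-W)\ \Big|\ \nabla Z(C)=0\Big]
\le\exp\Big(n\big[\tfrac12\|D\|^2-\tau(1)-\omega+O(\eps)\big]\Big).
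\end{equation}
Since $\gamma_\ell N_\ell\Lambda_\ell=\kappa_\ell\sqrt{\gamma_\ell}\,\Lambda_\ell^{1/2}$ and
$\gamma_\ell N_\ell^2\Lambda_\ell=\kappa_\ell^2\,\mathrm{Id}$,
\[
\tfrac12\|D\|^2=\frac{\beta^2}2\|C\|^2+\beta\sum_\ell\kappa_\ell\sqrt{\gamma_\ell}\tr\Lambda_\ell^{1/2}
+\frac r2\sum_\ell\gamma_\ell\kappa_\ell^2+\omega .
\]
Add the exponents in~\eqref{eq:prefactor} and~\eqref{eq:expect}, with $\tau(1)=r\sum_\ell\gamma_\ell$, and let
$\eps\to0$. The result is $\beta$ times the stated bound. Conclude by Jensen's inequality.
\end{proof}

\begin{theorem}[Upper bound on the gain]\label{thm:upper}
Let $\eps>0$, and let $w_1,\dots,w_k>0$ be the weights of Lemma~\ref{lem:E}. With exponentially high probability,
every $X\in\mathcal T_r$ satisfies
\[
\Gamma(X)\ \le\ rE^2+\eps-\sum_{\ell\le k}w_\ell\sum_{i\le r}\big(\sigma_{\ell i}(X)-E\big)^2 .
\]
\end{theorem}

\begin{proof}
Take $\beta$ and $\kappa_\ell$ from Lemma~\ref{lem:E}. By~\eqref{eq:ident}, the bound of
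Proposition~\ref{prop:orbit} is
\[
\mu(C)=\frac\beta2\|C\|^2+E\sum_\ell w_\ell\sum_{i\le r}\sigma_{\ell i}(C)+\frac{r\beta E^2}2 .
\]
The variable $M(C)$ is a $\|C\|$-Lipschitz function of $Y$. By Gaussian concentration, for each regular core,
$M(C)\le\mu(C)+\eps/4$ with exponentially high probability. The case $r=1$, $\|C\|=E$ shows in the same way that
$\|Y\|_\sigma\le E+1$ with exponentially high probability. On this last event, expanding a core in the canonical
basis gives
\[
|M(C)-M(C')|\le r^{k/2}(E+1)\,\|C-C'\|\qquad\text{for all cores }C,C'.
\]
So $M(C)\le\frac\beta2\|C\|^2\le\mu(C)$ outside a ball of $\mathcal C$ that does not depend on $n$. Inside this ball
take a fine finite net of regular cores. As $\mu$ is continuous, $M\le\mu+\eps/2$ on all of $\mathcal C$ with
exponentially high probability.

Let $X$ lie on the orbit of $C$. It has the singular values of $C$, and $\Gamma(X)\le2\mu(C)-\|C\|^2+\eps$. Finally
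$(1-\beta)\|C\|^2=\sum_\ell w_\ell\sum_i\sigma_{\ell i}(C)^2$ by~\eqref{eq:ident}. Completing the squares gives the
result.
\end{proof}

\subsection{A lower bound on the gain}

Let $T_t$ be the span of the tensors obtained from $\psi_t$ by replacing one factor by an arbitrary vector. Let
$P_t$ be the orthogonal projection on $T_t$. The tensor $P_tY$ encodes the value and the gradient of
$s\mapsto\langle Y,\psi_s\rangle$ at $t$. We resample it, so as to plant an almost critical point. Fix
$\theta\in(0,1)$ and $\lambda>0$, and consider the Markov transition
\begin{equation}\label{eq:kernel}
y\ \longmapsto\ (\mathrm{Id}-P_t)\,y+\sqrt\theta\,\lambda\,\psi_t+\sqrt{1-\theta}\,P_tY',
\end{equation}
where $t$ is uniform on the product of the spheres and $Y'$ is an independent copy of $Y$.

\begin{lemma}[Planting below $E$]\label{lem:second}
Let $\max_\ell\gamma_\ell<\lambda^2<E^2$ and $\theta\in(0,1)$. Let $\mathcal L$ be the density of the image of the
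law of $Y$ under~\eqref{eq:kernel}, with respect to the law of $Y$. Then $\E\mathcal L^2\le e^{o(n)}$.
\end{lemma}

The proof is in Appendix~\ref{app:second}. One planted point is enough, because the transition can be iterated.

\begin{theorem}[Lower bound on the gain]\label{thm:lower}
For every $\eps>0$, $\sup_{\cR_r}\Gamma\ge rE^2-\eps$ with exponentially high probability.
\end{theorem}

\begin{proof}
Let $F(y)=\sup\{\langle y,X\rangle:X\in\cR_r,\ \|X\|=1\}$. This function is $1$-Lipschitz, and
$\sup_{\cR_r}\Gamma=F(Y)^2$. By Gaussian concentration it suffices to show that $\liminf\E F(Y)\ge\sqrt r\,E$.

Take $\lambda$ and $\theta$ as in Lemma~\ref{lem:second}. Let $Y_0=Y,Y_1,\dots,Y_r$ be the Markov
chain~\eqref{eq:kernel}, with the points $t^1,\dots,t^r$. Put $K_n=(\E\mathcal L^2)^{1/2}\ge1$. For $0\le\phi\le1$,
the Cauchy--Schwarz inequality gives $\E\phi(Y_1)\le K_n(\E\phi(Y_0))^{1/2}$. Take for $\phi$ the probability of
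being in a set $A$ after $j-1$ steps. We get $\PP\{Y_j\in A\}\le K_n\PP\{Y_{j-1}\in A\}^{1/2}$, hence
\[
\PP\{Y_r\in A\}\ \le\ K_n^2\,\PP\{Y\in A\}^{2^{-r}}.
\]
With $A=\{F>\E F(Y)+\delta\}$ and $\delta>0$, the right-hand side is at most
$\exp(o(n)-n\delta^2/2^{r+1})$. So $F(Y_r)\le\E F(Y)+\delta$ with probability tending to one.

On the other hand, by invariance, $\E P_t$ is $\dim T_t/\dim\mathcal V$ times the identity. Here $\dim T_t=O(n)$ and
$\E\|Y_j\|^2=O(\dim\mathcal V/n)$. So the increment $Y_j-Y_{j-1}\in T_{t^j}$ has a norm bounded in probability, and
$\|P_{t^j}\psi_{t^i}\|\to0$ in probability for $i\ne j$. Also $\langle Y_i,\psi_{t^i}\rangle\to\sqrt\theta\lambda$ in
probability, by~\eqref{eq:kernel}. Hence $X=\sum_{i\le r}\psi_{t^i}$ satisfies
$\langle Y_r,X\rangle\to r\sqrt\theta\lambda$ and $\|X\|^2\to r$ in probability. So
$\liminf\E F(Y)\ge\sqrt{r\theta}\,\lambda-\delta$. Let $\delta\to0$, $\theta\to1$ and $\lambda\to E$.
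\end{proof}

\section{Existence of the best approximation}\label{sec:exist}

\subsection{The minimiser and the near-minimisers}

\begin{theorem}[Existence and structure]\label{thm:exist}
Let $k\ge3$, $r\ge1$ and $\delta>0$. With exponentially high probability, $Y$ has a unique best approximation
$\hat X=\sum_{i\le r}a_i\psi_{t^i}$ of rank $r$, and
\begin{equation}\label{eq:structure}
\big|\Gamma(\hat X)-rE^2\big|\le\delta,\qquad |a_i-E|\le\delta,\qquad
|\langle t^i_\ell,t^j_\ell\rangle|\le\delta\quad(i\ne j,\ \ell\le k).
\end{equation}
Moreover there is $\eps>0$, independent of $n$, such that with exponentially high probability every
$X\in\overline{\cR}_r$ with $\Gamma(X)\ge\Gamma(\hat X)-\eps$ lies in $\cR_r$, and all its decompositions with $r$
terms satisfy the last two bounds of~\eqref{eq:structure}.
\end{theorem}

\begin{proof}
Let $\eps\le\delta$, and let $\hat X$ be the maximiser of $\Gamma$ on $\overline{\cR}_r$, which is almost surely
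unique. On the events of Theorems~\ref{thm:upper} and~\ref{thm:lower}, $|\Gamma(\hat X)-rE^2|\le\eps$. Let
$X\in\overline{\cR}_r$ satisfy $\Gamma(X)\ge\Gamma(\hat X)-\eps$. Then $X\in\mathcal T_r$ and
$\Gamma(X)\ge rE^2-2\eps$. Theorem~\ref{thm:upper} gives
\[
|\sigma_{\ell i}(X)-E|\ \le\ \eps':=\Big(\frac{3\eps}{\min_\ell w_\ell}\Big)^{1/2}\qquad(\ell\le k,\ i\le r).
\]
Apply Lemma~\ref{lem:balanced} with $\sigma_\pm=E\pm\eps'$. As $\eps\to0$, $q\to1$. So for $\eps$ small enough,
$X\in\cR_r$ and its decompositions satisfy the bounds. This applies in particular to $X=\hat X$.
\end{proof}

\subsection{Greedy deflation}

Let $R_0=Y$ and $R_j=R_{j-1}-b_j\psi_{s^j}$, where $b_j\psi_{s^j}$ is a best rank-one approximation of $R_{j-1}$.
Then $b_j=\|R_{j-1}\|_\sigma$ and $\|R_j\|^2=\|R_{j-1}\|^2-b_j^2$.

\begin{corollary}[Asymptotic Eckart--Young theorem]\label{cor:greedy}
In probability, $b_j\to E$ for each $j$, and the three quantities
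\[
\Gamma(Y-R_r)\ \le\ \sup_{\cR_r}\Gamma\ \le\ \max_{\mathcal T_r}\Gamma
\]
tend to $rE^2$.
\end{corollary}

\begin{proof}
We have $\Gamma(Y-R_r)=\sum_{j\le r}b_j^2$. By Theorem~\ref{thm:upper} it suffices to show that $b_j\ge E-o(1)$ in
probability for $j\le r$. The same theorem gives $\|Y-R_{j-1}\|\le K$ with probability tending to one, where $K$
depends only on $r$ and $E$.

Apply Theorem~\ref{thm:exist} with a large rank $p$ and with $\delta=1/p$. The weights of the best approximation
$\hat X$ are optimal, so $\langle Y,\psi_{t^i}\rangle=\langle\hat X,\psi_{t^i}\rangle\ge E-O(1/p)$ for every $i\le p$.
The Gram matrix of the $\psi_{t^i}$ has norm at most $2$. So some $i$ satisfies
$|\langle Y-R_{j-1},\psi_{t^i}\rangle|\le K\sqrt{2/p}$. Hence
$b_j\ge\langle R_{j-1},\psi_{t^i}\rangle\ge E-O(p^{-1/2})$. Let $p\to\infty$.
\end{proof}

\subsection{The probability of failure}

The exponential order in Theorem~\ref{thm:exist} cannot be improved in general. We use three facts on real
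$2\times2\times2$ tensors from \citet{desilva}. Such a tensor has no best approximation of rank two if its rank is
three (their Theorem~8.1). Its hyperdeterminant $\Det$ is nonnegative if its rank is at most two. Applying matrices
$Q_1,Q_2,Q_3$ in the three modes multiplies $\Det$ by $\prod_\ell(\det Q_\ell)^2$.

\begin{proposition}[Failure is not rarer than exponential]\label{prop:fail}
Let $k=3$. For $n$ large, the probability that $Y$ has no best approximation of rank two lies between $e^{-Kn}$ and
$e^{-cn}$.
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:exist}. Let $C_0=e_{111}-e_{122}-e_{212}-e_{221}$. It has
$\Lambda_\ell=2\,\mathrm{Id}$ and $\Det C_0=-4$. We show that there is an absolute constant $\delta>0$ such that no
tensor $y$ with $\|y-C_0\|_\sigma\le\delta$ has a best approximation of rank two.

Suppose that $X$ is one. Choose in each mode a plane that contains the factors of $X$. Let $g$ and $g_0$ be the
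projections of $y$ and $C_0$ on the product of these planes, in orthonormal bases. Then $X$ is a best approximation
of $g$. So $g$ has rank at most two, $X=g$, the gain of $X$ is $\|g\|^2$, and $\Det g\ge0$. The tensor $C_0-e_{111}$
lies in $\overline{\cR}_2$ by~\eqref{eq:W}, and its gain is at least $3-6\delta$. The entries of $g-g_0$ are at most
$\delta$ in modulus, so $\|g_0\|^2\ge3-O(\delta)$. Write $g_0=(Q_1\otimes Q_2\otimes Q_3)C_0$, where the $Q_\ell$ are
contractions. Then $\|g_0\|^2\le2\|Q_\ell\|^2$, so $(\det Q_\ell)^2\ge\|Q_\ell\|^2-1\ge\frac12-O(\delta)$. Hence
$\Det g\le-\frac12+O(\delta)$, a contradiction for $\delta$ small.

Failure is invariant under dilations. So it occurs when $\|Y-aC_0\|_\sigma\le E+1$, with $a=(E+1)/\delta$. The ball
of the spectral norm is symmetric. By the Cameron--Martin formula and Jensen's inequality, this event has
probability at least $e^{-na^2\|C_0\|^2/2}\,\PP\{\|Y\|_\sigma\le E+1\}$. The last factor tends to one.
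\end{proof}

\section{Scope: growing rank, thin formats and signals}\label{sec:scope}

The rank is fixed in all our statements. We do not know up to which growth of $r$ a best approximation exists, nor
the exact exponent of the probability of failure. All the sides must grow in proportion, so the formats with two
slices of \citet{stegeman} are not covered. Corollary~\ref{cor:greedy} compares values. It does not say that
deflation finds the optimal terms, and each of its steps is a global optimisation.

\medskip

Weak signals are covered. For a deterministic tensor $X_0$ and a Borel set $A$, the Cauchy--Schwarz inequality gives
$\PP\{X_0+Y\in A\}\le e^{n\|X_0\|^2/2}\,\PP\{Y\in A\}^{1/2}$. So $X_0+Y$ has a best approximation of rank $r$ with
exponentially high probability whenever $\|X_0\|$ is below a positive constant. Some condition on the signal is
needed: by the proof of Proposition~\ref{prop:fail}, the tensor $aC_0+Y$ has no best approximation of rank two, with
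probability tending to one.

\section{Numerical illustration}\label{sec:num}

For equal sides, $n_\ell=n$, equation~\eqref{eq:crit} forces the $S^*_\ell$ to be equal. Their common value $S>1$
solves $kS\log S=(S+k-1)(S-1)$. Then $E^2=(S+k-1)^2/S$ and $w_\ell=w=1/(S+k-1)$. The values below come from these
formulas; no simulation is involved.

\begin{center}\small
\begin{tabular}{@{}lcccc@{}}
\toprule
$k$ & $S$ & $E$ & $E^2$ & $w$\\
\midrule
3 & 2.817 & 2.870 & 8.237 & 0.208\\
4 & 5.116 & 3.588 & 12.87 & 0.123\\
5 & 7.761 & 4.222 & 17.82 & 0.085\\
\bottomrule
\end{tabular}
\end{center}

At $k=3$ and $r=2$ the best gain tends to $2E^2\approx16.47$. A rotated multiple of the tensor~\eqref{eq:W} has
singular values $(\sqrt2\,a,a)$ in each mode. Minimising the penalty of Theorem~\ref{thm:upper} over $a$ bounds its
gain, in the limit, by $2E^2-wE^2(\sqrt2-1)^2\approx16.18$.

\appendix
\numberwithin{equation}{section}

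\section{The determinant of the normalised Hessian}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
For $H\succeq0$ and $Q\succ0$ of size $d$, the inequality $x\le e^{x-1}$, applied to the eigenvalues of $QH$, gives
\begin{equation}\label{eq:trial}
\det H\ \le\ \exp\big(\tr(QH)-d-\log\det Q\big).
\end{equation}
We build one matrix $Q$, a function of $W$, that serves for all $b$.

\emph{The variance map.} Define a positive linear map $\eta$ on $\mathcal B$ by
\[
\eta(b)_\ell=\sum_{m\ne\ell}\gamma_m\sum_\alpha\tilde C^{\ell m}_\alpha\,b_m\,(\tilde C^{\ell m}_\alpha)^\top .
\]
It is the limit of $b\mapsto\E[WbW]$, and $\tau(\eta(1))=2\omega$. Let $x_\ell=\kappa_\ell^2/(1+\kappa_\ell^2)$ and
$z_\ell=x_\ell\gamma_\ell^{-1}N_\ell^{-1}$. Since $\sum_\alpha C^{\ell m}_\alpha(C^{\ell m}_\alpha)^\top=\Lambda_\ell$
and $N_\ell\Lambda_\ell=\kappa_\ell^2\gamma_\ell^{-1}N_\ell^{-1}$,
\[
\eta(z)_\ell=\Big(\sum_{m\ne\ell}x_m\Big)N_\ell\Lambda_\ell
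=\frac{\kappa_\ell^2\sum_{m\ne\ell}x_m}{x_\ell}\,z_\ell .
\]
By~\eqref{eq:stable}, $\kappa_\ell^2\sum_{m\ne\ell}x_m<\kappa_\ell^2(1-x_\ell)=x_\ell$. So $\eta(z)\preceq\rho z$ for
some $\rho<1$. As $z\succ0$ and $\eta$ is positive, $\|\eta^j(1)\|_{\rm op}\le K\rho^j$ for all $j$.

\emph{The limit of $W$.} Let $l_{\ell m\alpha}$, for $\ell\ne m$, be the creation operators of orthonormal vectors on
a full Fock space. They are isometries with orthogonal ranges, and their adjoints annihilate the vacuum. Regard
$\mathcal B$ as the block-diagonal matrices of size $kr$, and $(\tilde C^{\ell m}_\alpha)^\top$ as a matrix of this
size supported on the block $(m,\ell)$. Put
\[
L=\sum_{\ell\ne m}\sum_\alpha\sqrt{\gamma_m}\,(\tilde C^{\ell m}_\alpha)^\top\otimes l_{\ell m\alpha},\qquad
\mathsf s=L+L^* .
\]
Then $L^*bL=\eta(b)$ for $b\in\mathcal B$. Let $\Phi$ be the identity tensored with the vacuum state. It maps the
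algebra generated by $\mathcal B$ and $\mathsf s$ to $\mathcal B$. Extend $\tau$ to this algebra as $\tau\circ\Phi$.
For every $b_0,\dots,b_j\in\mathcal B$,
\begin{equation}\label{eq:moments}
\frac1n\,\E\tr\big(b_0Wb_1\cdots Wb_j\big)\ \longrightarrow\ \tau\big(b_0\,\mathsf s\,b_1\cdots\mathsf s\,b_j\big).
\end{equation}
This is the convergence of Gaussian block matrices to an operator-valued semicircular element
\citep[Chapter~9]{mingo}. By Wick's formula, only the non-crossing pairings of a slice with its transpose survive in
the limit, and each pair applies $\eta$. The relation $L^*bL=\eta(b)$ gives the same sum on the right. In particular
$\tau$ is a trace on this algebra.

\emph{A factorisation.} Since $\|L^j\|^2=\|\eta^j(1)\|_{\rm op}\le K\rho^j$, the operator $1-aL$ is invertible for
$a\in[0,1]$. So
\[
A_a:=1+a^2\eta(1)-a\,\mathsf s=(1-aL)^*(1-aL)
\]
is positive and invertible, with $A_a^{-1}=\sum_{i,j\ge0}a^{i+j}L^i(L^*)^j$. The map $\Phi$ annihilates every term
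but the first, so $\Phi(A_a^{-1})=1$. The identity $\tau(A_a^{-1}A_a)=\tau(1)$ then gives
$\tau(A_a^{-1}\mathsf s)=2a\omega$. Hence
\begin{equation}\label{eq:logdet}
\frac{\mathrm d}{\mathrm da}\,\tau(\log A_a)=\tau\big(A_a^{-1}(2a\eta(1)-\mathsf s)\big)=2a\omega,
\qquad \tau(\log A_1)=\omega .
\end{equation}

\emph{The matrix $Q$.} Let $[a_-,a_+]\subset(0,\infty)$ contain the spectrum of $A_1$. Let $\phi(x)=1/x$ on this
interval, extended as a constant on each side. Put $A=1+\eta(1)-W$ and $Q=\phi(A)\succ0$. By~\eqref{eq:moments}, for
$b'\succeq0$ in $\mathcal B$, the mean spectral measure of $A$ weighted by $b'$ converges in moments to a measure
supported in $[a_-,a_+]$. With~\eqref{eq:logdet} this gives, for every $b'\in\mathcal B$ that is symmetric,
\[
\frac1n\E\tr(Qb')\to\tau(b'),\qquad \frac1n\E\tr(QA)\to\tau(1),\qquad -\frac1n\E\log\det Q\to\omega .
\]
The functions $\phi$, $x\phi(x)$ and $\log\phi$ are Lipschitz. A Lipschitz function acts on symmetric matrices as a
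Lipschitz map for the Euclidean norm. So the three statistics are $Kn^{-1/2}$-Lipschitz functions of $Y$, whose
entries have variance $1/n$. By Gaussian concentration each is within $\eps$ of its limit, outside an event of
probability at most $e^{-cn^2}$. We take $b'$ in a finite basis, so that the first statistic is controlled for all
$b'$ by linearity.

On the resulting event apply~\eqref{eq:trial} to $H=b-W=(b-1-\eta(1))+A$, when $H\succeq0$. As $d/n\to\tau(1)$,
\[
\frac1n\log\det H\ \le\ \tau\big(b-1-\eta(1)\big)+\tau(1)-\tau(1)+\omega+K\eps(1+\|b\|_{\rm op}).
\]
Since $\tau(\eta(1))=2\omega$, this is the claim with $K\eps$ in place of $\eps$.
\end{proof}

\section{The second moment of the planted density}\label{app:second}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Write $\mathcal L=\int\mathcal L_t\,\mathrm dt$, where $\mathcal L_t$ is the density at fixed $t$. Then
$\E\mathcal L^2=\iint\E[\mathcal L_s\mathcal L_t]\,\mathrm ds\,\mathrm dt$.

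\emph{The two-point function.} Choose an orthonormal basis of $T_t$ that starts with $\psi_t$. Let $G_t$ be the
coordinates of $\sqrt n\,P_tY$, and let $z=(\lambda\sqrt n,0,\dots,0)$. Let $\varphi_a$ be the centred Gaussian
density of covariance $a\,\mathrm{Id}$. Expanding the squares shows that
\[
\mathcal L_t=\frac{\varphi_{1-\theta}(G_t-\sqrt\theta\,z)}{\varphi_1(G_t)}
=\frac{\varphi_{1-\theta}(z-\sqrt\theta\,G_t)}{\varphi_1(z)} .
\]
So $\varphi_1(z)^2\,\E[\mathcal L_s\mathcal L_t]$ is the density at $(z,z)$ of
$(\sqrt\theta G_s+\sqrt{1-\theta}\,\xi,\ \sqrt\theta G_t+\sqrt{1-\theta}\,\xi')$, with $\xi,\xi'$ independent standard
Gaussian vectors. Let $R$ be the tensor product of the reflections that exchange $t_\ell$ and $s_\ell$. Take as basis
of $T_s$ the image under $R$ of the basis of $T_t$. Then $O=\E[G_sG_t^\top]$ is the compression of $R$ to $T_t$. It
is symmetric, with norm at most one. Hence
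\begin{equation}\label{eq:twopoint}
\E[\mathcal L_s\mathcal L_t]=\det(\mathrm{Id}-\theta^2O^2)^{-1/2}\,e^{n\lambda^2f},\qquad
f=1-\big[(\mathrm{Id}+\theta O)^{-1}\big]_{00},
\end{equation}
where the index $0$ refers to $\psi_t$. Note that $|f|\le1+1/(1-\theta)$.

Put $c_\ell=\langle s_\ell,t_\ell\rangle$, $x_\ell=c_\ell^2$ and $p=\theta\prod_\ell c_\ell$. We discard the null set
where $p=0$, or $x_\ell\in\{|p|,1\}$ for some $\ell$. In mode $\ell$ there are $n_\ell-2$ directions orthogonal to
$s_\ell$ and $t_\ell$. On them $\theta O$ is multiplication by $p/c_\ell$. The rest of $T_t$ has dimension $k+1$. It
is spanned by $\psi_t$ and, in each mode, by the unit direction orthogonal to $t_\ell$ that points towards $s_\ell$.
On this space
\[
\mathrm{Id}+\theta O=\operatorname{diag}\Big(1,\,1-\frac p{x_1},\dots,1-\frac p{x_k}\Big)+p\,yy^\top,\qquad
y_0=1,\quad y_\ell=\frac{\sqrt{1-x_\ell}}{c_\ell}.
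\]
The Sherman--Morrison formula gives
\begin{equation}\label{eq:f}
\frac1f=1+\frac1p+\sum_\ell\frac{1-x_\ell}{x_\ell-p}.
\end{equation}
The determinant of the same matrix is $(p/f)\prod_\ell(1-p/x_\ell)$, and it is positive. So
\begin{equation}\label{eq:sign}
f\ \text{ has the sign of }\ p\prod_\ell(x_\ell-p).
\end{equation}
The $c_\ell$ are independent, with densities at most $K\sqrt n\,(1-x_\ell)^{(n_\ell-3)/2}$. Since
$p^2/x_\ell\le\theta^2$, \eqref{eq:twopoint} gives
\begin{equation}\label{eq:integral}
\E\mathcal L^2\le Kn^{k/2}\int_{[-1,1]^k}\exp\Big(n\lambda^2f-\sum_\ell\frac{n_\ell-3}2\log S_\ell\Big)\mathrm dc,
\qquad S_\ell=\frac{1-p^2/x_\ell}{1-x_\ell}\ \ge\ 1-\theta^2 .
\end{equation}

\emph{The key inequality.} Define $u=u(S)$ and $v=v(S)$ by the formulas~\eqref{eq:E}, also when some $S_\ell<1$. We
claim that
\begin{equation}\label{eq:key}
2\lambda^2f\ \le\ v .
\end{equation}
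Changing the sign of $c_1$ changes the sign of $p$, and keeps the $x_\ell$ and the $S_\ell$. Let $f_+$ and $f_-$ be
the values of $f$ for $p>0$ and for $p<0$. By~\eqref{eq:sign}, $f_-<0$. Since
$1/(S_\ell-1)=x_\ell(1-x_\ell)/(x_\ell^2-p^2)$, formula~\eqref{eq:f} gives
\begin{equation}\label{eq:harmonic}
\frac1{f_+}+\frac1{f_-}=2u .
\end{equation}
Also $S_\ell<1$ if and only if $x_\ell<|p|$. This happens for at most one $\ell$, because $x_\ell x_m>p^2$ for
$\ell\ne m$. There are two cases.

Assume that all $S_\ell>1$. Then $u>0$ and $v>0$, so~\eqref{eq:key} holds for $f_-$. By~\eqref{eq:harmonic},
$1/f_+>2u$. Hence $2\lambda^2f_+<E^2/u\le v$, by the definition of $E$.

Assume that one coordinate, say $S_1$, is below $1$. Then $f_+<0$ by~\eqref{eq:sign}. So $u<0$ and $2f_\pm<1/u$,
by~\eqref{eq:harmonic}. The other coordinates exceed $1$, so
\[
0<-u\le\frac{S_1}{1-S_1},\qquad -v\le\gamma_1\log\frac1{S_1}\le\gamma_1\frac{1-S_1}{S_1}.
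\]
Hence $uv\le\gamma_1<\lambda^2$. Dividing by $u<0$ gives $v>\lambda^2/u>2\lambda^2f_\pm$. This proves~\eqref{eq:key}.

\emph{Conclusion.} Let $\eps\in(0,1)$. The $\log S_\ell$ are bounded below. So for $n$ large, uniformly in $c$,
\[
\sum_\ell(n_\ell-3)\log S_\ell\ \ge\ (1-\eps)\,nv-K\eps n .
\]
By~\eqref{eq:key} the exponent in~\eqref{eq:integral} is at most $\eps n\lambda^2f+K\eps n$. As $f$ is bounded and
$\eps$ is arbitrary, $\E\mathcal L^2\le e^{o(n)}$.
\end{proof}

\end{document}
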